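\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{Sparse generic points of prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a connected linear algebraic group in characteristic zero have a dense
orbit on a module, and fix any basis of weight vectors. We prove that the
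orbit contains a sum of basis vectors with linearly independent weights,
and we determine the least number of non-zero coordinates of a point of
the orbit. This extends Ringel's theorem on exceptional quiver
representations to all prehomogeneous vector spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An indecomposable representation of a quiver is called exceptional if its
orbit is dense in the space of representations of its dimension vector.
Ringel \cite{ringel} proved that an exceptional representation of total
dimension $n$ is a \emph{tree module}: it can be written by $0$--$1$
matrices containing exactly $n-1$ ones, which form a spanning tree on the
set of basis vectors. The theorem can be restated in terms of the base
change group alone. The matrix units are weight vectors for a maximal
torus, and a set of them is a forest exactly when their weights are
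linearly independent. The number $n-1$ is the rank of the group minus the
rank of the stabilizer.

In this form the statement makes sense for every \emph{prehomogeneous
vector space}, that is, for every module $V$ on which a connected linear
algebraic group $G$ has a dense orbit. Does the dense orbit always contain
a sum of weight vectors with linearly independent weights? Can these
vectors be taken from a basis prescribed in advance? Such a point has at
most $\rk G$ non-zero coordinates, however large $V$ may be.

Short representatives of this kind have been sought for several classes of
spaces, each by its own method. For nilpotent orbits they come from
classification and computation, see \cite{bala-carter,degraaf}, and
Baur \cite{baur} constructs Richardson elements in classical Lie algebras.
Gerstenhaber and Giaquinto \cite{gg} study Frobenius functionals supported
on trees for subalgebras of $\mathfrak{sl}_n$, and construct them for the
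Frobenius maximal parabolics. Lapid \cite{lapid} has recently given a
greedy criterion for a solvable group to have an open orbit. We are not
aware of an earlier answer to the general question, even for reductive $G$.

We answer both questions affirmatively in characteristic zero, with no
hypothesis of reductivity on $G$ or irreducibility on $V$
(Theorem~\ref{th:main}). Section~\ref{sec:main} states the theorem and its
consequences for relative invariants, Frobenius Lie algebras, graded Lie
algebras and configurations of subspaces. These are proved in
Section~\ref{sec:proofs}. In Section~\ref{sec:explicit} we obtain explicit
representatives for the irreducible spaces with finite generic stabilizer.

The proof is an induction on $\dim V$ with three kinds of steps. For a
reducible module we normalize a vector one layer at a time, as in
Belitskii's algorithm for matrix problems \cite{sergeichuk}. The layers
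that arise are not spanned by weight vectors of the original torus, and we
use a first-order argument to return to the prescribed basis. If the
generic stabilizer contains a torus acting non-trivially, we pass to its
fixed subspace, as in Bala--Carter theory. In the remaining case we move
off an orbit of codimension one. This last step is an analogue of the
induction of Schofield used in \cite{ringel}, and it depends on the
classification of Sato and Kimura \cite{sato-kimura}.

\section{Main results}
\label{sec:main}

\subsection{Existence theorem}

The ground field $\kk$ is algebraically closed of characteristic zero.
Groups are linear algebraic, and modules are rational and
finite-dimensional. For a group $H$, not necessarily connected, $H^\circ$
is its identity component, $\fh$ is its Lie algebra, and $\rk H$ is the
dimension of its maximal tori.

Let $G$ be a connected group and $V$ a $G$-module with a dense orbit
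$\Omega$. The points of $\Omega$ are called \emph{generic}. We put
\[
\rho(G,V)=\rk G-\rk G_v \qquad (v\in\Omega),
\]
where $G_v$ is the stabilizer of $v$. A \emph{weight basis} of $V$ is a
basis of weight vectors for some maximal torus of $G$. Weights may occur
with any multiplicities.

\begin{theorem}
\label{th:main}
Let $V$ be a prehomogeneous $G$-module, let $\BB$ be any weight basis of
$V$, and put $\rho=\rho(G,V)$. There are $b_1,\dots,b_\rho\in\BB$ with
linearly independent weights such that $b_1+\dots+b_\rho$ is generic.
No generic point has fewer than $\rho$ non-zero coordinates in the
basis $\BB$.
\end{theorem}

\begin{example}
For an exceptional quiver representation of total dimension $n$, the group
has rank $n$ and the stabilizer consists of the scalars. Taking the matrix
units for $\BB$, we recover Ringel's theorem in characteristic zero.
\end{example}

\begin{example}
Suppose that $GL_{n_1}\times\dots\times GL_{n_r}$ has a dense orbit on
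$\kk^{n_1}\otimes\dots\otimes\kk^{n_r}$. A torus of dimension $r-1$ acts
trivially, so the dense orbit contains a $0$--$1$ tensor with at most
$n_1+\dots+n_r-r+1$ ones.
\end{example}

\begin{remark}
Ringel has also conjectured that every root of a quiver is the dimension
vector of an indecomposable tree module; see \cite{weist}. That conjecture
concerns orbits which need not be dense, and we do not settle it. Nor do
we treat positive characteristic, where Ringel's theorem remains valid.
\end{remark}

\subsection{Applications}

A \emph{relative invariant} is a non-zero polynomial on $V$ which is an
eigenvector for $G$.

\begin{corollary}
\label{cor:invariants}
Let $V$ be a prehomogeneous $G$-module with a weight basis. There is a
coordinate subspace of dimension $\rho(G,V)$ on which every relative
invariant restricts to a non-zero multiple of a monomial.
\end{corollary}

A linear form $F$ on a Lie algebra $\fg$ is a \emph{Frobenius functional}
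if the form $(x,y)\mapsto F([x,y])$ is non-degenerate.

\begin{corollary}
\label{cor:frobenius}
Suppose that the Lie algebra $\fg$ of a connected group $G$ has a Frobenius
functional. For every weight basis of $\fg$, there is a Frobenius
functional equal to $1$ on exactly $\rk G$ basis vectors and to $0$ on the
others. The weights of these $\rk G$ vectors are linearly independent.
\end{corollary}

In particular, every Frobenius subalgebra of $\mathfrak{sl}_n$ containing
the traceless diagonal matrices has a Frobenius functional supported on a
spanning tree of $\{1,\dots,n\}$, as in \cite{gg}.

\begin{corollary}
\label{cor:theta}
Let $\fg=\bigoplus_i\fg_i$ be a semisimple Lie algebra graded by $\ZZ$ or
$\ZZ/m$. Let $G_0$ be the connected subgroup of the adjoint group with Lie
algebra $\fg_0$, and fix a weight basis of the $G_0$-module $\fg_1$.
Every nilpotent $e\in\fg_1$ is $G_0$-conjugate to a sum of
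$\rk G_0-\rk (G_0)_e$ basis vectors with linearly independent weights.
\end{corollary}

We write $\Gr(a,U)$ for the Grassmannian of $a$-dimensional subspaces
of $U$.

\begin{corollary}
\label{cor:subspaces}
Let $H\subset GL(U)$ be a connected subgroup with a dense orbit $Hx$ in
$\Gr(a_1,U)\times\dots\times\Gr(a_r,U)$, and fix a weight basis of $U$.
Some point of $Hx$ is given by the column spaces of $0$--$1$ matrices, with
$a_1,\dots,a_r$ columns respectively, in which the total number of ones is
\[
a_1+\dots+a_r+\rk H-\rk H_x .
\]
\end{corollary}

\subsection{Representatives for spaces with finite stabilizer}
\label{sec:representatives}

Let $G_1$ act on a space $U$ of dimension $m$, and let $1\le n<m$. The
\emph{castling transform} of Sato and Kimura exchanges the modules
\begin{equation}
\label{eq:castling}
(G_1\times GL_n,\ U\otimes\kk^n)
\quad\text{and}\quad
(G_1\times GL_{m-n},\ U^*\otimes\kk^{m-n}).
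\end{equation}
As usual, we identify two modules if an isomorphism of the spaces
identifies the images of the groups. Apart from $(GL_1,\kk)$, every
irreducible prehomogeneous module with finite generic stabilizer arises by
repeated castling from one of the following three
(Proposition~\ref{pr:SK}). We list a vector in each of them:
\begin{equation}
\label{eq:seeds}
\begin{array}{ll}
(SL_2\times GL_1,\ S^2\!\!{}^{\vphantom{2}}\hspace{-1em}\phantom{S}\hspace{-.55em}\,\kk^{\vphantom{2}}\hspace{-1.1em}\phantom{\kk})\hspace{-9.2em}\phantom{(}&\\[-1.2em]
\end{array}\nonumber
\end{equation}
\vspace{-2.5em}
\begin{align*}
\text{(I)}\quad&(SL_2\times GL_1,\ S^3\kk^2\otimes\kk),
 &&(x^3+y^3)\otimes f_1;\\
\text{(II)}\quad&(SL_3\times GL_2,\ S^2\kk^3\otimes\kk^2),
 &&(x^2+yz)\otimes f_1+(y^2+xz)\otimes f_2;\\
\text{(III)}\quad&(SL_5\times GL_4,\ \textstyle\bigwedge^2\kk^5\otimes\kk^4),
 &&\textstyle\sum_{l=1}^4(e_0\wedge e_l+e_{2l}\wedge e_{4l})\otimes f_l .
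\end{align*}
In (III) the indices of the $e_i$ are taken modulo $5$.

Each of the resulting modules has the form
$V=V_0\otimes\kk^{I_1}\otimes\dots\otimes\kk^{I_r}$, with group
$K\times GL(\kk^{I_1})\times\dots\times GL(\kk^{I_r})$. Here $K$ is $SL_2$,
$SL_3$ or $SL_5$, and $V_0$ is the first tensor factor in (I), (II) or
(III), or its dual. By allowing $|I_j|=1$, we may keep $r$ fixed along any
given sequence of transforms. Each transform then has a \emph{direction}
$j\ge1$, the position of the factor $\kk^n$ in \eqref{eq:castling}. Two
consecutive transforms in the same direction cancel.

Let $I_0$ index the monomial basis of $V_0$, or the dual basis. A subset
$\Sigma\subset I_0\times\dots\times I_r$ determines a $0$--$1$ tensor
$v_\Sigma\in V$. For $j\ge 1$, two elements of $\Sigma$ are
\emph{$j$-adjacent} if they differ in the $j$th coordinate and in no other.
An element is \emph{isolated} if it is not $j$-adjacent to an element of
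$\Sigma$ for any $j\ge1$. When $j$ is fixed, we write elements as pairs
$(p,s)$ with $p\in P=\prod_{i\ne j}I_i$ and $s\in I_j$.

\begin{definition}
\label{def:ready}
The set $\Sigma$ is \emph{$j$-ready} if the following conditions hold.

\noindent (1) No two elements of $\Sigma$ are $j$-adjacent.

\noindent (2) One can choose isolated elements $(p_s,s)\in\Sigma$, one for
each $s\in I_j$, whose $0$th coordinates do not exhaust $I_0$.

\noindent Given such a choice, put $I'_j=P\setminus\{p_s: s\in I_j\}$ and
\[
\Sigma'=\{(p,p):p\in I'_j\}\ \cup\
\{(p_s,p):(p,s)\in\Sigma,\ p\ne p_s\}\ \subset\ P\times I_j'.
\]
We call $\Sigma'$ a \emph{transform of $\Sigma$ in direction $j$}.
\end{definition}

\begin{theorem}
\label{th:explicit}
Start with one of the modules {\rm (I)--(III)} and the support of the
vector listed with it. Take any sequence of castling transforms in which
consecutive directions differ, and transform the support in the same
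directions. At each step the support is ready for the next transform.
Each support $\Sigma$ so obtained has $\rho$ elements, where $\rho$ is
computed for the current module, and $v_\Sigma$ is generic.
\end{theorem}

\section{Proofs of Theorem~\ref{th:main} and
Corollaries~\ref{cor:invariants}--\ref{cor:subspaces}}
\label{sec:proofs}

We use standard facts on algebraic groups and homogeneous fibre bundles,
for which see \cite{popov-vinberg}. In particular, rank is additive in
exact sequences of groups, and a surjective homomorphism maps maximal tori
onto maximal tori. A dense orbit in a module is open and unique. It is
therefore stable under multiplication by non-zero scalars.

\subsection{Preliminary reductions}

Linear independence will follow from a bound on the number of terms.

\begin{lemma}
\label{lm:count}
Let $b_1,\dots,b_m$ be weight vectors for a maximal torus $T$ of $G$.
Suppose that $v=\sum c_ib_i$ is generic and that $m\le\rho(G,V)$. Then
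$m=\rho(G,V)$, the weights of the $b_i$ are linearly independent, and
$\sum c_i'b_i$ is generic whenever all the $c_i'$ are non-zero.
\end{lemma}

\begin{proof}
Let $m'$ be the rank of the set of weights of those $b_i$ for which
$c_i\ne0$. The common kernel of these weights in $T$ has dimension
$\rk G-m'$ and fixes $v$. Hence $\rk G-m'\le\rk G_v$, that is,
$m'\ge\rho(G,V)\ge m$. So equality holds throughout, all $c_i$ are non-zero,
and the weights are independent. They then define a surjection
$T\to(\kk^*)^m$, which gives the last assertion.
\end{proof}

Call a prehomogeneous $G$-module $V$ \emph{sparse} if, for every maximal
torus $T$ and every set $\BB$ of $T$-weight vectors spanning $V$, some
linear combination of at most $\rho(G,V)$ elements of $\BB$ is generic.
By Lemma~\ref{lm:count}, Theorem~\ref{th:main} will follow once we know
that every prehomogeneous module is sparse. The zero module is sparse.
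Until the end of \S\ref{sec:irreducible}, we fix a prehomogeneous
$G$-module $V\neq 0$ and make the induction hypothesis
\begin{equation}
\label{eq:IH}
\parbox{0.8\textwidth}{\emph{every prehomogeneous module of dimension less
than $\dim V$, over any connected group, is sparse.}}
\end{equation}
We also fix $T$ and a spanning set $\BB$ of $T$-weight vectors.

\begin{lemma}
\label{lm:torus}
Let $v\in V$, and let $S$ be a maximal torus of $G_v$. Suppose that
$V^S\ne V$ and $(V/\fg v)^S=0$. Then the orbit $Gv$ contains a linear
combination of at most $\rk G-\dim S$ elements of $\BB$.
\end{lemma}

\begin{proof}
After conjugating $v$ and $S$, we may assume that $S\subset T$. The
centralizer $Z$ of $S$ in $G$ is connected, contains $T$, and has Lie
algebra $\fg^S$. Taking $S$-invariants in the exact sequence
$\fg\to V\to V/\fg v\to0$ gives $\fg^Sv=V^S$. Thus $Zv$ is dense in $V^S$.
Since $S\subset Z_v\subset G_v$, we have $\rho(Z,V^S)=\rk G-\dim S$.
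The set $\BB\cap V^S$ spans $V^S$, and \eqref{eq:IH} applies to the
$Z$-module $V^S$.
\end{proof}

\subsection{Reducible modules}

\begin{proposition}
\label{pr:reducible}
Under the hypothesis \eqref{eq:IH}, if $V$ is reducible then it is sparse.
\end{proposition}

\begin{proof}
By a \emph{stage} we mean a $G$-stable open subset $U\subset V$, a
$G$-equivariant morphism $\pi\colon U\to X$ onto a homogeneous space, and a
point $v\in U$, with the following two properties. Write $H$ for the
stabilizer of $\pi(v)$, and $A$ for the fibre of $\pi$ through $v$.
\begin{enumerate}
\item[(a)] $A$ is an affine subspace of $V$.
\item[(b)] $v$ is a linear combination of at most $\rk G-\rk H$ elements
of $\BB$.
\end{enumerate}
We obtain a first stage by taking $U=V$, $X$ a point and $v=0$. If a stage
has $\dim A=0$, then $U$ is a single orbit and $H=G_v$, so (b) proves the
proposition. It suffices to pass from a stage with $\dim A>0$ to one with
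smaller fibres.

We have $U\cong G\times_HA$. The intersection $\Omega\cap A$ is a dense
$H$-orbit in $A$. Let $S\subset T$ be the identity component of the common
kernel of the weights occurring in (b). Then $S$ fixes $v$, so
$S\subset H$. Also $\dim S\ge\rk H$. Hence $S$ is a maximal torus of $H$.

Let $\vec A=A-v$ be the direction space of $A$. It is an $H$-module.
Choose a maximal proper submodule $D\subset\vec A$, and let $W=A/D$. This
is an affine space on which $H$ acts with a dense orbit. The projection
$A\to W$ induces a $G$-equivariant surjection
\[
\varphi\colon U=G\times_HA\longrightarrow E=G\times_HW .
\]
Its fibres are the sets $g(a+D)$ with $g\in G$ and $a\in A$. They are affine
subspaces of $V$ of dimension less than $\dim A$.

The unipotent radical $R$ of $H$ acts trivially on the irreducible module
$\vec A/D$, so it acts on $W$ by translations. These translations form an
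$H$-submodule of $\vec A/D$. Therefore $R$ acts on $W$ either transitively
or trivially.

\smallskip
\noindent{\bf Case 1.} Suppose that $R$ acts transitively. Then $E$ is
homogeneous. The stabilizer $H'$ of $\varphi(v)$ satisfies $H=H'R$, so
$\rk H'=\rk H$. Thus $(U,\varphi,v)$ is a stage with smaller fibres.

\smallskip
\noindent{\bf Case 2.} Suppose that $R$ acts trivially. The reductive group
$H/R$ has a fixed point in $W$. We take it as the origin, and regard $W$ as
an $H$-module. Its dense $H$-orbit $\Omega_W$ is also the dense
$H^\circ$-orbit.

We claim that $W^S=0$. Let $w\in W^S$. Its orbit under a Borel subgroup of
$H^\circ$ containing $S$ is an orbit of a unipotent group, and so is closed.
Hence $H^\circ w$ is closed. If $w\ne0$, an invariant polynomial of the
reductive group $H^\circ/R$ separates this orbit from $0$. That is
impossible in the presence of a dense orbit, and the claim follows. In
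particular, the image of $v$ in $W$ is $0$.

Since $\pi$ maps $Gv$ onto $X=G/H$, we have
\[
V=\fg v+\vec A,\qquad \fg v\cap\vec A=\fh v .
\]
The projection $\vec A\to W$ kills $\fh v$, because $v$ maps to the origin.
It therefore extends uniquely to a linear map
\[
\delta\colon V\longrightarrow W \quad\text{with}\quad \delta(\fg v)=0 .
\]
This map is surjective and $S$-equivariant. Thus the non-zero elements of
$\delta(\BB)$ are $S$-weight vectors spanning $W$. We also have
$\dim W<\dim V$: otherwise $A=V$, $H=G$ and $D=0$, and $V$ would be
irreducible. Applying \eqref{eq:IH} to the $H^\circ$-module $W$, we find a
linear combination $u$ of at most $\rho(H^\circ,W)$ elements of $\BB$ such
that $\delta(u)\in\Omega_W$.

The set $X'=G\times_H\Omega_W$ is an open $G$-orbit in $E$. We claim that
\begin{equation}
\label{eq:line}
\varphi(v+tu)\in X'\quad\text{for general } t\in\kk .
\end{equation}
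First let $t$ be a formal variable. The map $G\to G/H$ is smooth, so the
formal arc $\pi(v+tu)$ lifts to an element $g(t)\in G(\kk[[t]])$ with
$g(0)=1$. Let $\xi\in\fg$ be its derivative at $0$. Then
\[
g(t)^{-1}(v+tu)=v+t(u-\xi v)+O(t^2)
\]
is an arc in $A$, and its image in $W$ is $t\,(\delta(u)+O(t))$. The
complement of $\Omega_W$ is a closed cone. So there is a homogeneous
polynomial that vanishes on this complement but not at $\delta(u)$. It does
not vanish identically on the image of our arc. Hence the generic point of
the line $v+\kk u$ lies in the open set $\varphi^{-1}(X')$, which
proves \eqref{eq:line}.

Choose $t$ as in \eqref{eq:line}, and put $v'=v+tu$ and
$U'=\varphi^{-1}(X')$. The stabilizer $H'$ of $\varphi(v')$ is conjugate to
$H_w$ with $w\in\Omega_W$. Hence $\rk H-\rk H'=\rho(H^\circ,W)$, and $v'$ is
a linear combination of at most
\[
(\rk G-\rk H)+\rho(H^\circ,W)=\rk G-\rk H'
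\]
elements of $\BB$. Thus $\varphi\colon U'\to X'$ and $v'$ form a stage with
smaller fibres.
\end{proof}

\subsection{Irreducible modules and the proof of Theorem~\ref{th:main}}
\label{sec:irreducible}

We need the following part of the Sato--Kimura classification. It is read
from the table of reduced irreducible prehomogeneous spaces and their
generic isotropy groups in \cite[\S7]{sato-kimura}; see also \cite{kimura}.

\begin{proposition}[Sato--Kimura]
\label{pr:SK}
Let $G\subset GL(V)$ be a connected subgroup that contains the scalars,
acts irreducibly, and has a dense orbit. Suppose that the generic
stabilizer has rank zero. Then $(G,V)$ is $(GL_1,\kk)$, or is obtained by
finitely many castling transforms from one of {\rm (I)--(III)}. In all these
cases the generic stabilizer is finite.
\end{proposition}

Indeed, castling preserves the Lie algebra of the generic stabilizer, and
every other entry of the table has a generic stabilizer of positive rank.

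Let a connected group $G$ act on a smooth irreducible variety $Y$. We say
that $Y$ has \emph{property} $(*)$ if some orbit $Gd$ has codimension one
and the Lie algebra $\fg_d$ acts non-trivially on the normal line
$T_dY/\fg d$. For a module, this depends only on the image of $G$ in the
general linear group.

\begin{lemma}
\label{lm:divisor}
Every module in Proposition~\ref{pr:SK} has property $(*)$.
\end{lemma}

\begin{proof}
For $(GL_1,\kk)$ take $d=0$.

Next we check that castling preserves $(*)$. In the notation of
\eqref{eq:castling}, the tensors of rank less than $n$ have codimension
$m-n+1\ge2$ in $U\otimes\kk^n$. The tensors of rank $n$ form a
$G_1$-equivariant principal $GL_n$-bundle over $\Gr(n,U)$. This bundle
identifies the orbits, stabilizers and normal spaces for $G_1\times GL_n$
with those for $G_1$ on $\Gr(n,U)$. Hence $U\otimes\kk^n$ has property $(*)$
if and only if $\Gr(n,U)$ has it. Now use the isomorphism
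$\Gr(n,U)\cong\Gr(m-n,U^*)$.

It remains to treat (I)--(III). Each of them is the module $(G_0,\fg_1)$ of
a $\ZZ$-grading of a simple Lie algebra defined by one simple root. In
Bourbaki's numbering, these are $\alpha_2$ in $G_2$, $\alpha_2$ in $F_4$,
and $\alpha_5$ in $E_8$. We use two results of Vinberg
\cite{vinberg-weyl,vinberg-nilpotent} on graded semisimple Lie algebras:
there are finitely many nilpotent $G_0$-orbits in $\fg_1$, and every
non-zero nilpotent $e\in\fg_1$ belongs to an $\mathfrak{sl}_2$-triple
$(e,h,f)$ with $h\in\fg_0$ and $f\in\fg_{-1}$. For a $\ZZ$-grading, all
elements of $\fg_1$ are nilpotent.

The dense orbit has finite stabilizers, so it is affine. Its complement is
non-empty, and therefore has pure codimension one. Since there are finitely
many orbits, some orbit $G_0e$ has codimension one. Here $e\neq0$, as
$\dim\fg_1>1$. Take a triple $(e,h,f)$ as above. The representation theory
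of $\mathfrak{sl}_2$ gives
\[
\fg_1=[\fg_0,e]\oplus(\fg_1\cap\ker\operatorname{ad}f),
\]
and $h$ acts on the second summand by a non-positive integer. Let
$z\in\fg_0$ be the element acting on each $\fg_i$ by $2i$. Then $z-h$
annihilates $e$ and acts on the normal line by an integer that is at
least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:reducible}, it remains to show that an irreducible
module $V$ is sparse under the hypothesis \eqref{eq:IH}.

We may replace $G$ by $G\times\kk^*$, with $\kk^*$ acting by scalars. This
changes neither $\Omega$ nor the weight vectors. The new generic stabilizer
maps onto $\kk^*$ with the old one as kernel, so $\rho$ is also unchanged.
We may then replace the group by its image in $GL(V)$, since this lowers
both ranks in the definition of $\rho$ by the rank of the kernel. Thus we
assume that $G\subset GL(V)$ and that $G$ contains the scalars.

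Let $v$ be generic. If $\rk G_v>0$, a maximal torus of $G_v$ acts
non-trivially on $V$. Since $V/\fg v=0$, Lemma~\ref{lm:torus} gives the
required point.

Suppose that $\rk G_v=0$, so that $\rho(G,V)=\rk G$. By
Lemma~\ref{lm:divisor}, there is an orbit $Gd$ of codimension one such that
$G_d^\circ$ acts on the line $V/\fg d$ by a non-trivial character. This
character is non-trivial on a maximal torus $S$ of $G_d$. So $\dim S\ge1$,
$V^S\ne V$ and $(V/\fg d)^S=0$. By Lemma~\ref{lm:torus}, we may choose $d$
in its orbit to be a linear combination of at most $\rk G-1$ elements
of $\BB$.

The closure of $Gd$ is an irreducible component of $V\setminus\Omega$. The
other components are $G$-stable, so they do not meet $Gd$. Thus
$V\setminus\Omega$ coincides with $Gd$ near $d$, and its tangent space at
$d$ is $\fg d$. Choose $b\in\BB$ outside $\fg d$. The line $d+\kk b$ is not
contained in $V\setminus\Omega$. A general point of this line is generic,
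and is a linear combination of at most $\rk G$ elements of $\BB$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:invariants}]
Take the span of $b_1,\dots,b_\rho$. A relative invariant has no zero on
$\Omega$. By Lemma~\ref{lm:count}, its restriction is a polynomial without
zeros on $(\kk^*)^\rho$, hence a non-zero multiple of a monomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frobenius}]
The radical of the form $F([x,y])$ is the Lie algebra of the coadjoint
stabilizer of $F$. So the Frobenius functionals are the generic points of
$\fg^*$, and $\rho(G,\fg^*)=\rk G$. Apply Theorem~\ref{th:main} to the dual
basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
Assume that $e\ne0$, and take a triple $(e,h,f)$ with $h\in\fg_0$ and
$f\in\fg_{-1}$. After conjugation, $h$ lies in the Lie algebra of the given
maximal torus. Write $\fg_i(j)$ for the $j$-eigenspace of $h$ in $\fg_i$,
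and let $L$ be the connected centralizer of $h$ in $G_0$. The space
$\fg_1(2)$ is spanned by a subset of the given basis. It equals
$[\fg_0(0),e]$, so $Le$ is dense in it. The centralizer of $e$ in $\fg_0$
is graded by non-negative eigenvalues of $h$, and its positive part is an
ideal consisting of nilpotent elements. Hence $\rk L_e=\rk(G_0)_e$. Apply
Theorem~\ref{th:main} to the $L$-module $\fg_1(2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subspaces}]
The group $H\times\prod_i GL_{a_i}$ has a dense orbit on
$\bigoplus_i U\otimes\kk^{a_i}$. It consists of the tuples of matrices of
full rank whose column spaces give a point of $Hx$, and its stabilizer is
isomorphic to $H_x$. Apply Theorem~\ref{th:main} to the matrix units.
\end{proof}

\section{Explicit representatives and castling}
\label{sec:explicit}

\subsection{The three initial vectors}

\begin{lemma}
\label{lm:seeds}
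The vectors listed in {\rm (I)--(III)} are generic.
\end{lemma}

\begin{proof}
In (I), the cubic has three distinct roots. In (II), the two conics are
smooth. They meet in $(0:0:1)$ and in the three points
$(1:\omega:-\omega^2)$ with $\omega^3=1$. These four points are in general
position, and the bases of the pencils through such quadruples form one
dense orbit.

In (III), write the vector as $v=\sum_lA_l\otimes f_l$, where
\[
\begin{array}{ll}
A_1=e_0\wedge e_1+e_2\wedge e_4,\qquad & A_2=e_0\wedge e_2+e_4\wedge e_3,\\
A_3=e_0\wedge e_3+e_1\wedge e_2,\qquad & A_4=e_0\wedge e_4+e_3\wedge e_1 .
\end{array}
\]
We show that $(\mathfrak{gl}_5\oplus\mathfrak{gl}_4)v$ is the whole space.
Give $e_i\wedge e_j\otimes f_l$ the degree $i+j-l\in\ZZ/5$. Each homogeneous
component has dimension $8$, and $v$ has degree $0$.

Suppose that diagonal matrices $(x_i)$ and $(y_l)$ annihilate $v$. Then
$y_l=-x_0-x_l$, and the numbers $z_l=x_l-x_0$ satisfy $z_l=z_{2l}+z_{4l}$.
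The permutation $l\mapsto2l$ has order $4$, and no fourth root of unity
satisfies $t^2+t=1$. Hence all $z_l$ vanish. So the $9$-dimensional space of
pairs of diagonal matrices maps onto the component of degree $0$.

Multiplying all indices by a unit of $\ZZ/5$ fixes $v$, and these
symmetries permute the non-zero degrees transitively. It is therefore
enough to treat degree $1$. The action of $\mathfrak{gl}_4$ supplies the
vectors $A_{l+1}\otimes f_l$ for $l=1,2,3$. Modulo these, the component of
degree $1$ has the basis
\begin{gather*}
a=e_0\wedge e_2\otimes f_1,\quad b=e_0\wedge e_3\otimes f_2,\quad
c=e_0\wedge e_4\otimes f_3,\\
p=e_1\wedge e_4\otimes f_4,\quad q=e_2\wedge e_3\otimes f_4 .
\end{gather*}
The five matrix units $e_i\mapsto e_{i+1}$, for $i=0,\dots,4$, send $v$ to
\[
-b+c+p,\quad a-q,\quad a+b+c,\quad c-p,\quad b-a .
\]
Their determinant is $\pm5$, so they span.
\end{proof}

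\subsection{Proof of Theorem~\ref{th:explicit}}

For the modules of \S\ref{sec:representatives}, the image of the group has
finite generic stabilizer. Thus
\begin{equation}
\label{eq:rho}
\rho=\rk K+1+\sum_{j\ge1}(|I_j|-1).
\end{equation}
The initial supports have $2$, $4$ and $8$ elements, in agreement with
\eqref{eq:rho}, and they give generic points by Lemma~\ref{lm:seeds}. In
each of them the $0$th coordinates are distinct, so all elements are
isolated. Moreover, every $s\in I_j$ occurs as a $j$th coordinate, and
$|I_j|<|I_0|$. Hence these supports are $j$-ready for every $j\ge1$.

Now suppose that $\Sigma$ is $j$-ready, that $|\Sigma|=\rho$, and that
$v_\Sigma$ is generic. Use the notation of Definition~\ref{def:ready}, and
let $(\varepsilon_p)_{p\in P}$ be the basis of the space $U$ in
\eqref{eq:castling}. The tensor $v_\Sigma$ determines the subspace of $U$
spanned by the vectors
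\[
\varepsilon_{p_s}+\sum_{(p,s)\in\Sigma,\ p\ne p_s}\varepsilon_p
\qquad(s\in I_j).
\]
This subspace lies in the dense orbit of the Grassmannian. By condition
(1), the displayed vectors have disjoint supports. The annihilator of the
subspace therefore has a basis indexed by $p\in I_j'$: we take
$\varepsilon_p^*-\varepsilon_{p_s}^*$ if $(p,s)\in\Sigma$ for some $s$, and
$\varepsilon_p^*$ if there is no such $s$. The annihilator lies in the dense
orbit of the dual Grassmannian, so this basis defines a generic point of
the castling transform. Its support is $\Sigma'$, and
\[
|\Sigma'|=|\Sigma|-|I_j|+|I_j'|.
\]
This is the value of \eqref{eq:rho} for the new module. By
Lemma~\ref{lm:count} the signs can be dropped, so $v_{\Sigma'}$ is generic.

It remains to show that $\Sigma'$ is $i$-ready for each $i\ge1$ with
$i\ne j$. Two $i$-adjacent elements of $\Sigma'$ would have the same $j$th
coordinate. They would thus be $(p,p)$ and $(p_s,p)$, with $(p,s)\in\Sigma$.
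Then $(p,s)$ and $(p_s,s)$ would be $i$-adjacent in $\Sigma$, although
$(p_s,s)$ is isolated. This proves (1).

For $p\in I_j'$, the only element of $\Sigma'$ with first component $p$ is
$(p,p)$. Together with the preceding paragraph, this shows that all the
elements $(p,p)$ are isolated. Choose $o\in I_0$ which is not the $0$th
coordinate of any $p_s$. For each $a\in I_i$, choose $p\in P$ with $0$th
coordinate $o$ and $i$th coordinate $a$. Then $p\in I_j'$. The resulting
elements $(p,p)$ all have $0$th coordinate $o$, and $|I_0|>1$. This
proves (2). \qed

\begin{remark}
Castling does not preserve short representatives of arbitrary orbits, which
is why the proof keeps track of readiness. Let $G=GL_4\times(\kk^*)^6$ act on
sextuples of vectors in $\kk^4$, and consider
\[
v=(e_1,\ e_1+e_0,\ e_2,\ e_2+e_0,\ e_3,\ e_3+e_0).
\]
This point has $9=\rk G-\rk G_v$ non-zero coordinates. Its castling
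transform is a sextuple of non-zero vectors in $\kk^2$, lying in pairs on
three distinct lines. For that orbit the difference of ranks is $7$. At
most two of the three lines are coordinate axes, so every point of the
orbit has at least $8$ non-zero coordinates. The same example shows that
the density hypothesis cannot be dropped from Theorem~\ref{th:main}.
\end{remark}

\end{document}
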